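# Optimal convergence rates for nonparametric regression on time-varying covariates in intensive longitudinal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonparametric regression when each of $n$ subjects is observed at $m$ times, the covariate moves over time, and the response contains a random subject-specific trajectory. We derive minimax rates in terms of the smoothness $s$ of the regression function, the smoothness $\nu$ of the trajectories and the roughness index $H$ of the covariate. For a scalar covariate, the optimal integrated squared error for the regression function up to an additive constant is of order
$$(nm)^{-2s/(2s+1)}+n^{-1}m^{-1+2H/(2\nu+1)}.$$
Thus there is no root-$n$ barrier. If $2\nu+1\ge 2H(2s+1)$, the data are as informative as $nm$ independent observations, and there is no transition from sparse to dense sampling. Matching upper and lower bounds are also obtained for multivariate covariates. The rates are attained by a two-stage least squares estimator that does not use the distribution of the covariate. Ignoring the within-subject correlation can cost a power of $n$.

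*AMS subject classifications.* Primary 62G08; secondary 62G20, 62C20.

*Key words and phrases.* Local nondeterminism, longitudinal data, minimax rate, phase transition, working independence.

## 1. Introduction

How to use the within-subject correlation is a basic question in nonparametric regression for longitudinal data. Lin and Carroll (2000) found that conventional kernel estimating equations perform best when the correlation is ignored. Wang (2003) then constructed a kernel estimator that benefits from it. Related work includes Lin, Wang, Welsh and Carroll (2004), Chen and Jin (2005) and, for panels with fixed effects, Henderson, Carroll and Li (2008). In this literature the number $m$ of visits per subject is bounded, and the correlation affects only the constant in the asymptotic variance.

Many current studies record each subject a large number of times, and a separate theory allows $m$ to grow with the number $n$ of subjects. When the covariate is time itself, Cai and Yuan (2011) showed that the minimax squared error under random sampling is of order $(nm)^{-2s/(2s+1)}+n^{-1}$. Zhang and Wang (2016) analyzed the corresponding regimes for local linear smoothers. Yan, Yao and Zhou (2025) and Li (2026) treated multivariate covariates. The conclusion of this theory is that additional visits stop helping once $m$ exceeds a power of $n$, and that smoothing the pooled data is optimal. In all of these models, however, the subject effect is a random function of the covariate.

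In many applications the covariate is a process of its own, such as an exposure or a biomarker, whereas the subject effect is a function of time. This model is usually fitted by pooled smoothing; see, for example, Jiang and Wang (2011). To our knowledge its optimal rates for growing $m$ are unknown. In particular, it has remained open whether using the correlation can improve the rate, and not merely the constant. Two related findings suggest that the roughness of the covariate should matter. Irregular paths accelerate density estimation in continuous time [Castellana and Leadbetter (1986)]. Also, a linear slope can be recovered from one realization of a random field if the regressor is rough enough relative to the error [Bolin and Wallin (2024), Datta and Stein (2025)]. Neither finding gives rates for a nonparametric regression function.

The goal of this paper is to determine those rates. We prove upper and lower bounds that agree up to constants, and we show that working independence can be slower by a power of $n$.

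Section 2 describes the model and the estimator. Section 3 states the results and discusses their scope. Examples are given in Section 4, and the proofs are collected in Section 5.

## 2. Model and methodology

Let $\{X(t),\,t\in[0,1]\}$ be a process with continuous paths in $[0,1]^d$. We observe $X_i(t_j)$ and
$$
Y_{ij}=f\{X_i(t_j)\}+Z_i(t_j)+U_{ij},\qquad t_j=j/m,\quad i=1,\dots,n,\ j=1,\dots,m .
$$
The $X_i$ are copies of $X$, the $Z_i$ are copies of an unobserved process $Z$, and the $U_{ij}$ are identically distributed errors. All of these are independent. Put $N=nm$.

We write $|\cdot|$ for the maximum norm on $\mathbb R^d$, $|\cdot|_2$ for the Euclidean norm and $\|\cdot\|$ for the norm of $L^2[0,1]^d$. For a function $g$, the symbol $g(X_i)$ denotes the vector $(g\{X_i(t_j)\})_{j\le m}$, and $Y_i=(Y_{ij})_{j\le m}$.

We separate the level $\int f$ from the *shape*
$$f_0=f-\textstyle\int f .$$
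The shape determines every contrast $f(x)-f(x')$, and hence the effect of the covariate.

The estimator involves the smoothness parameters $s$ of $f$ and $\nu$ of $Z$, which are defined in Section 3. Let
$$q=\lceil \nu+1/2\rceil,\qquad \ell=\lceil m^{2\nu/(2\nu+1)}\rceil .$$
Divide the visits of each subject into $\lfloor m/\ell\rfloor$ consecutive windows of $\ell$ visits, discarding any remainder. Let $\Pi$ be the orthogonal projection of $\mathbb R^\ell$ onto the polynomials in time of degree less than $q$. Let $B$ be the $m\times m$ projection that applies $I-\Pi$ in each window and sets the discarded coordinates to zero.

For an integer $K$, partition $[0,1]^d$ into $K^d$ equal cubes. Let $\mathcal S_K$ consist of the functions that are polynomials of degree at most $\lceil s\rceil$ on each cube. Let $P_K$ be the $L^2$ projection onto $\mathcal S_K$, and let $\mathcal S_K^0$ be the subspace of functions with integral zero.

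In the first stage we compute the undersmoothed fit
$$
\tilde g=\mathop{\arg\min}_{g\in\mathcal S_K^0}\ \sum_{i=1}^n\big|B\{Y_i-g(X_i)\}\big|_2^2 ,\tag{2.1}
$$
taking the solution of least norm if there are several. In the second stage we smooth it to $P_J\tilde g$, at a resolution $J$ specified below. The estimator $\hat f_0$ is the projection of $P_J\tilde g$ onto the ball $\{\|g\|\le L\}$, where $L$ is the bound on $f$ in (C5) below.

To estimate $f$ itself, compute $\hat f_0$ from half of the subjects. Let $\hat c$ be the average of $Y_{i1}-\hat f_0\{X_i(t_1)\}$ over the other half, and put $\hat f=\hat f_0+\hat c$.

Removing a smooth nuisance function by local differencing is a familiar device [Yatchew (1997)], as is smoothing an undersmoothed pilot estimator [Fan and Zhang (1999)]. What is new here is the following:

(a) The combination is shown to be minimax, with no superfluous logarithmic factors, for non-Gaussian and nonstationary covariates of unknown distribution.

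(b) The lower bound holds for each covariate distribution separately, so knowing that distribution would not improve the rate.

## 3. Asymptotic theory

The number of visits may depend on $n$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that depends only on $d$ and the constants in the conditions below, and $x\asymp y$ if also $y\lesssim x$. Define
$$a=1-\frac{2H}{2\nu+1}$$
and
$$
\delta_{nm}=N^{-2s/(2s+d)}+
\begin{cases}
(nm^a)^{-1}, & d=1,\\
(nm^a)^{-1}\log(nm^a), & d=2,\\
(nm^a)^{-2s/(2s+d-2)}, & d\ge3 .
\end{cases}
$$
The two resolutions are $J=\lceil J_0\rceil$ and $K=\lceil K_0\rceil$, where
$$
J_0=\min\{N^{1/(2s+d)},\,(nm^a)^{1/(2s+d-2)}\},\qquad
K_0=\max\{N^{1/(2s)},\,m^{H/(2\nu+1)}\}.
$$

In the following conditions, $H\in(0,1)$ and $C_X\ge1$ are constants, and $\{\mathcal F_t\}$ is a filtration to which $X$ is adapted.

**(C1)** For all $t\ne t'$, $\ \mathbb E\exp\{|X(t)-X(t')|^2/(C_X|t-t'|^{2H})\}\le2$.

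**(C2)** Each $X(t)$ has a density bounded by $C_X$. For $0<v\le t\le1$, it has a conditional density $p_{t,v}$ given $\mathcal F_{t-v}$, and $p_{t,v}\le C_Xv^{-Hd}$.

**(C3)** For $0<v\le t\le 1$, $\ \mathbb E\{p_{t,v}(x)p_{t,v}(y)\}\ge C_X^{-1}v^{-Hd}$ for almost all $x,y\in[0,1]^d$ with $|x-y|\le v^H/C_X$.

**(C4)** The errors have mean zero and variance at most $\sigma^2$. The process $Z$ has mean zero, and $R_\nu(t-t')-\operatorname{cov}\{Z(t),Z(t')\}$ is nonnegative definite, where
$$R_\nu(t)=\int e^{\mathrm i\tau t}\phi_\nu(\tau)\,d\tau,\qquad \phi_\nu(\tau)=c_Z(1+\tau^2)^{-\nu-1/2}.$$
Here $\sigma,c_Z>0$ and $\nu>\max(0,H-1/2)$.

**(C5)** For some $s>d/2$, $f$ belongs to the Hölder ball $\mathcal H(s,L)$. That is, its partial derivatives of order at most $\lceil s\rceil-1$ are bounded by $L$, and those of the highest order are Hölder continuous with exponent $s-\lceil s\rceil+1$ and constant $L$.

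**(C6)** $n\gtrsim(\log N)^5K_0^{(d-1/H)_+}$.

Conditions (C1)–(C3) say that over a time span $v$ the covariate moves a distance of order $v^H$, and that this movement cannot be predicted from the past. This is a form of local nondeterminism [Berman (1973)].

Condition (C4) says that $Z$ is no rougher than a Matérn process of smoothness $\nu$. The requirement $\nu>H-1/2$ is equivalent to $a>0$. It holds automatically if $\nu\ge1/2$ or $H\le1/2$.

If $Hd\le1$, and in particular for every scalar covariate, (C6) only asks that $n\gtrsim(\log N)^5$.

### 3.1. Minimax rates

**Theorem 3.1.** *Assume (C1)–(C6). There are constants $m_0$ and $N_0$ such that, for $m\ge m_0$ and $N\ge N_0$,*
$$
\mathbb E\|\hat f_0-f_0\|^2\lesssim\delta_{nm}\qquad\text{and}\qquad
\mathbb E\|\hat f-f\|^2\lesssim\delta_{nm}+n^{-1}.
$$

**Theorem 3.2.** *Let $X$ be any process satisfying (C1), and let $s>d/2$ and $\nu>\max(0,H-1/2)$. Suppose that $Z$ is a centered Gaussian process with covariance $R_\nu$ and that $U_{ij}\sim N(0,\sigma^2)$. Then, for all sufficiently large $n$ and all $m\ge1$,*
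$$
\inf_{T}\sup_{f\in\mathcal H(s,L)}\mathbb E\|T-f_0\|^2\gtrsim\delta_{nm}\qquad\text{and}\qquad
\inf_{T}\sup_{f\in\mathcal H(s,L)}\mathbb E\|T-f\|^2\gtrsim\delta_{nm}+n^{-1},
$$
*where the infima are over all estimators.*

Comparing the two terms of $\delta_{nm}$ gives the following description of the scalar case.

**Corollary 3.3.** *Let $d=1$, and consider the model defined by (C1)–(C6), with $m\ge m_0$.*

*(a) If $2\nu+1\ge2H(2s+1)$, the minimax rate for $f_0$ is $(nm)^{-2s/(2s+1)}$ throughout this range of $m$.*

*(b) Otherwise, let*
$$\theta=\frac{2\nu+1}{2H(2s+1)-(2\nu+1)} .$$
*The minimax rate for $f_0$ is $(nm)^{-2s/(2s+1)}$ if $m\le n^\theta$, and $n^{-1}m^{-a}$ if $m\ge n^\theta$.*

#### Discussion

1. The exponent $a$ can be explained as follows. After detrending in windows of duration $u$, the subject trajectory is no more harmful than the measurement error as long as $mu^{2\nu+1}\lesssim1$. Within such a window the covariate moves by about $u^H$. One subject therefore supplies information of order $mu^{2H}$ about the slope of $f$. At the largest admissible $u$, this equals $m^a$.

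2. The rate in Corollary 3.3(a) is that of $nm$ independent observations [Stone (1982)]. In part (b) we have $\theta>1/(2s)$, so the transition occurs later than the threshold $m\asymp n^{1/(2s)}$ of Cai and Yuan (2011). Moreover, the risk continues to decrease in $m$ after the transition.

3. The matrix $B$ annihilates polynomials of degree less than $q$. Hence the bound for $\hat f_0$ is unchanged if each subject has an additional trend of that form, even one that depends on $X_i$. This includes fixed effects.

4. When $Hd>1$, condition (C6) restricts $m$ to be at most a power of $n$. The reason is that $n$ paths meet only about $nK^{1/H}$ of the $K^d$ cubes. The lower bound remains valid when (C6) fails, but we do not claim that it is sharp there. We also do not address $s\le d/2$, $\nu\le H-1/2$, or the data-driven choice of $\ell$, $J$ and $K$.

### 3.2. Convergence rates under working independence

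To isolate the cost of ignoring the correlation, suppose that each $X(t)$ is known to be uniform on $[0,1]^d$. For an arbitrary integer $J\ge1$ and an orthonormal basis $\{b_\lambda\}$ of $\mathcal S_J$, the pooled projection estimator is
$$
\bar f_J=\sum_\lambda\Big[\frac1N\sum_{i,j}Y_{ij}\,b_\lambda\{X_i(t_j)\}\Big]b_\lambda .
$$

**Theorem 3.4.** *Assume (C1), that each $X(t)$ is uniform, and that $Z$ has mean zero and covariance $R_\nu$. The following hold for all $n$, $m$ and $J$.*

*(a) If $Hd>1$, then $\sup_{f\in\mathcal H(s,L)}\mathbb E\|\bar f_J-f\|^2\gtrsim n^{-2s/(2s+d-1/H)}$.*

*(b) With $X^{(1)}$ denoting the first coordinate of $X$,*
$$
\mathbb E\Big\|\bar f_J-\textstyle\int\bar f_J-f_0\Big\|^2\gtrsim n^{-1}\operatorname{var}\Big\{m^{-1}\sum_jX^{(1)}(t_j)\Big\}.
$$

#### Discussion

1. Part (b) shows that pooled smoothing cannot estimate the shape faster than root-$n$ when the subjects' average covariate values vary. By Theorem 3.1, a faster rate is available once $m$ is a sufficiently large power of $n$.

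2. Part (a) shows that for $Hd>1$ the loss can be polynomial for $f$ itself. Thus, for growing $m$, the correlation matters at the level of rates.

## 4. Examples

### 4.1. Markov covariates

Let $X$ be a Markov process whose marginal densities are bounded above and away from zero. Suppose that its transition densities over a time span $v$ satisfy
$$
cv^{-d/2}e^{-|x-z|^2/(cv)}\le p(z,x)\le Cv^{-d/2}e^{-|x-z|^2/(Cv)} .
$$
Stationary reflected Brownian motion is one instance. The upper bound gives (C1) and (C2) with $H=1/2$. To obtain (C3), integrate $p(z,x)p(z,y)$ over $|z-x|\le v^{1/2}$ and use the lower bound.

For $d=1$, the optimal rate for the shape is then
$$(nm)^{-2s/(2s+1)}+n^{-1}m^{-2\nu/(2\nu+1)} .$$
The transition disappears exactly when $\nu\ge s$. For $s=2$, it occurs at $m\asymp n^{2/3}$ if $\nu=1/2$ and at $m\asymp n^4$ if $\nu=3/2$. The classical threshold is $n^{1/4}$.

For a multivariate example, take stationary reflected Brownian motion with $d=3$, and let $s=2$, $\nu=3/2$ and $m=n$. Then (C6) holds. The minimax rates are $n^{-8/7}$ for $f_0$ and $n^{-1}$ for $f$. The maximal risk of the pooled estimator of $f$ is at least of order $n^{-4/5}$.

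### 4.2. Fractional covariates

Let $\Phi:\mathbb R^d\to[0,1]^d$ be the folding map, which is even and $2$-periodic in each coordinate and is the identity on $[0,1]^d$. Put
$$X(t)=\Phi\{\xi+G(t)+W(t)\}.$$
Here $\xi$ is uniform on $[0,2]^d$, the coordinates of $G$ are independent fractional Brownian motions of index $H$, and $W$ is any continuous process satisfying (C1). The three are independent. Since $\Phi$ is $1$-Lipschitz, $X$ satisfies (C1), and each $X(t)$ is uniform.

Let $\mathcal F_t$ be generated by $\xi$, the whole path of $W$, and the noise driving $G$ up to time $t$ in the representation of Mandelbrot and Van Ness (1968). Then $X(t)=\Phi(\mu+\zeta)$, where:

- $\mu$ is $\mathcal F_{t-v}$-measurable and uniform modulo $2$;
- $\zeta\sim N(0,c_Hv^{2H}I)$ is independent of $\mathcal F_{t-v}$.

This gives (C2). The left-hand side of (C3) is the joint density of $\Phi(\mu+\zeta)$ and $\Phi(\mu+\zeta')$, where $\zeta'$ is an independent copy of $\zeta$. It is at least $2^{-d}$ times the density of $\zeta'-\zeta$ at $y-x$, which gives (C3).

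## 5. Proofs

### 5.1. Proof of Theorem 3.1

Throughout this subsection, let
$$u=\ell/m,\qquad r=u^H,\qquad h=1/K,\qquad \Lambda=\log N .$$
Since $m^{-1/(2\nu+1)}\le u\le2m^{-1/(2\nu+1)}$, we have
$$mu^{2\nu+1}\asymp1,\qquad mr^2\asymp m^a,\qquad h\le r .\tag{5.1}$$
For $0<\rho\le1$, define
$$
\mathcal E_\rho(g)=\rho^{-d}\iint_{x,y\in[0,1]^d,\ |x-y|\le\rho}\{g(x)-g(y)\}^2\,dx\,dy .
$$
Let $\{e_k:k\in\mathbb N_0^d\}$ be the orthonormal cosine basis, with $e_k(x)$ proportional to $\prod_l\cos(\pi k_lx_l)$.

**Lemma 1.** *Uniformly in $0<\rho\le1$,*
$$\mathcal E_\rho(g)\asymp\sum_k\min(1,\rho^2|k|^2)\langle g,e_k\rangle^2 .$$
*Consequently, $\mathcal E_{\rho'}(g)\lesssim(\rho'/\rho)^2\mathcal E_\rho(g)$ for $\rho\le\rho'\le1$, and $\|g\|^2\lesssim\rho^{-2}\mathcal E_\rho(g)$ if $\int g=0$.*

*Proof.* Let $\bar g=g\circ\Phi$, with $\Phi$ as in Section 4.2, and put
$$
\bar{\mathcal E}=\rho^{-d}\int_{|z|\le\rho}\int_{[0,2]^d}\{\bar g(x+z)-\bar g(x)\}^2\,dx\,dz .
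$$
Restricting $x$ and $x+z$ to $[0,1]^d$ gives $\bar{\mathcal E}\ge\mathcal E_\rho(g)$.

For the reverse bound, note that $x$ and $x+z$ range over at most $2^d$ and $4^d$ unit cubes. The map $\Phi$ carries each of these isometrically onto $[0,1]^d$, and it does not increase distances. Hence $\bar{\mathcal E}\le8^d\mathcal E_\rho(g)$.

By Parseval's identity, $\bar{\mathcal E}$ is a constant multiple of
$$\sum_k\langle g,e_k\rangle^2\int_{[-1,1]^d}\{1-\cos(\pi\rho\,k^\top z)\}\,dz .$$
The last integral is of exact order $\min(1,\rho^2|k|^2)$. $\square$

The next lemma shows that detrending reduces the subject trajectory to the level of white noise.

**Lemma 2.** *Under (C4), every $w\in\mathbb R^m$ with $Bw=w$ satisfies*
$$\operatorname{var}\Big[\sum_jw_j\{Z(t_j)+U_{1j}\}\Big]\lesssim|w|_2^2 .$$

*Proof.* The errors contribute at most $\sigma^2|w|_2^2$. The contribution of $Z$ is at most $\int|\hat w|^2\phi_\nu$, where $\hat w(\tau)=\sum_jw_je^{\mathrm i\tau t_j}$.

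The function $\hat w$ has period $2\pi m$, and the integral of $|\hat w|^2$ over one period is $2\pi m|w|_2^2$. Bounding $\phi_\nu$ separately on each period gives
$$
\int_{|\tau|\ge1/u}|\hat w|^2\phi_\nu\lesssim m|w|_2^2\Big\{u^{2\nu+1}+\sum_{k\ge1}(km)^{-2\nu-1}\Big\}\lesssim|w|_2^2 .
$$

For the low frequencies, number the windows by $b=0,1,\dots$ and write $t_j=bu+ux_j$ in window $b$, so that $x_j\in(0,1]$. Let $\mu_{bp}$ be the sum of $w_jx_j^p$ over that window. Since $Bw=w$, we have $\mu_{bp}=0$ for $p<q$. Therefore
$$
\hat w(\tau)=\sum_{p\ge q}\frac{(\mathrm i\tau u)^p}{p!}\sum_b\mu_{bp}e^{\mathrm i\tau bu}.
$$
The Cauchy–Schwarz inequality gives $\sum_b\mu_{bp}^2\le\ell|w|_2^2$. By Parseval's identity,
$$
\int_{|\tau|<1/u}\Big|\sum_b\mu_{bp}e^{\mathrm i\tau bu}\Big|^2d\tau\le\frac{2\pi\ell}{u}|w|_2^2=2\pi m|w|_2^2 .
$$
For $|\tau|<1/u$ and $p\ge q\ge\nu+1/2$, we have $|\tau u|^{2p}\phi_\nu(\tau)\le c_Zu^{2\nu+1}$. Minkowski's inequality, applied to the sum over $p$, now yields
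$$\int_{|\tau|<1/u}|\hat w|^2\phi_\nu\lesssim mu^{2\nu+1}|w|_2^2 .$$
The lemma follows from (5.1). $\square$

On the other hand, detrending does not remove the unpredictable part of the signal.

**Lemma 3.** *Under (C2) and (C3), for $m\ge m_0$ and every bounded $g$,*
$$\mathbb E|Bg(X)|_2^2\gtrsim m\,\mathcal E_r(g).$$

*Proof.* As $\ell\to\infty$, the matrix $\ell^{-1}\sum_{j\le\ell}(j/\ell)^{p+p'}$, $0\le p,p'<q$, converges to the Hilbert matrix, which is nonsingular. Hence, for large $\ell$, the diagonal entries of $\Pi$ are at most $C_q/\ell$ for a constant $C_q\ge1$.

Fix a window, and let $S$ consist of its last $\ell'=\lfloor\ell/(2C_q)\rfloor$ indices. For $m\ge m_0$ we have $\ell'\asymp\ell$. If $y$ is supported on $S$, then
$$|\Pi y|_2^2\le|y|_2^2\sum_{j\in S}\Pi_{jj}\le|y|_2^2/2 .$$

Let $t_*$ be the last visit time before $S$, and let $y$ be the restriction of $g(X)$ to the window. The vector $y-\mathbb E(y\mid\mathcal F_{t_*})$ is supported on $S$ and has conditional mean zero. Thus
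$$
\mathbb E|(I-\Pi)y|_2^2\ge\mathbb E\big|(I-\Pi)\{y-\mathbb E(y\mid\mathcal F_{t_*})\}\big|_2^2
\ge\frac12\sum_{j\in S}\mathbb E\operatorname{var}[g\{X(t_j)\}\mid\mathcal F_{t_*}] .
$$
For at least half of the indices $j\in S$, the lag $v=t_j-t_*$ is of exact order $u$. For each such $j$, (C3) and Lemma 1 give
$$
\mathbb E\operatorname{var}[g\{X(t_j)\}\mid\mathcal F_{t_*}]
=\frac12\iint\{g(x)-g(y)\}^2\,\mathbb E\{p_{t_j,v}(x)p_{t_j,v}(y)\}\,dx\,dy\gtrsim\mathcal E_r(g).
$$
Each window therefore contributes at least a constant times $\ell\,\mathcal E_r(g)$. There are at least $m/(2\ell)$ windows. $\square$

We next pass from the expectation to the sample. The dimension of $\mathcal S_K^0$ may be far larger than $n$, so the argument must use the fact that a single path spreads over many cubes.

We use the matrix Chernoff inequality [Tropp (2012), Theorem 1.1 and Remark 5.3]. It states that if $M_i$ are independent nonnegative definite $D\times D$ matrices with $\lambda_{\max}(M_i)\le R$, and $\mu=\lambda_{\min}(\sum_i\mathbb EM_i)$, then
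$$
\mathbb P\Big\{\lambda_{\min}\Big(\sum_iM_i\Big)\le\mu/2\Big\}\le De^{-\mu/(8R)} .\tag{5.2}
$$

**Lemma 4.** *Under the assumptions of Theorem 3.1, there is an event $\Omega$, determined by the observed covariates, such that $\mathbb P(\Omega^c)\le N^{-1}$ and, on $\Omega$,*
$$
\sum_{i=1}^n|Bg(X_i)|_2^2\gtrsim N\mathcal E_r(g)\qquad\text{for all }g\in\mathcal S_K^0 .\tag{5.3}
$$

*Proof.* Put $\Gamma=K^d/m+K^{(d-1/H)_+}$. We first check that
$$\Gamma\lesssim n/\Lambda^5 .\tag{5.4}$$
For the second term of $\Gamma$, this is (C6). For the first term, $s>d/2$ gives $N^{d/(2s)}/m\lesssim n/\Lambda^5$. Also,
$$m^{Hd/(2\nu+1)}/m\le m^{(Hd-1)/(2\nu+1)}\le K_0^{(d-1/H)_+},$$
and (C6) applies again. This proves (5.4). In particular, $K^d\le N$ for large $N$.

*Step 1: visits to a cube.* Let $Q$ be a cube of the partition, and put $\beta=\min(1,Hd)$. For any $j_0$, (C2) shows that the conditional expected number of visits to $Q$ after $t_{j_0}$, given $\mathcal F_{t_{j_0}}$, is at most
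$$
\sum_{k=1}^m\min\{1,C_X(mh^{1/H}/k)^{Hd}\}\le C_X(mh^{1/H})^\beta\sum_{k=1}^mk^{-\beta}\lesssim\Lambda\,mh^{\min(d,1/H)} .
$$
Choose an integer $M\asymp1+\Lambda mh^{\min(d,1/H)}$ that is at least twice this bound. By Markov's inequality, after any visit to $Q$ the conditional probability of at least $M$ further visits is at most $1/2$. Iterating at successive visit times, as in Khas'minskii (1959), shows that $Q$ receives more than $kM$ visits with probability at most $2^{-k}$.

Put $\rho_0=2r(C_X\Lambda)^{1/2}$. Let $A_i$ be the event that both of the following hold for subject $i$:

- no cube receives more than $\lceil6\Lambda\rceil M$ visits;
- in each window, every covariate value lies within distance $\rho_0$ of the first one.

The preceding bound, (C1) and a union bound give $\mathbb P(A_i^c)\le3N^{-3}$.

*Step 2: the contribution of one subject.* Suppose that $A_i$ occurs, and let $g\in\mathcal S_K^0$. For a given window, let $\bar g$ be the average of $g$ over the points of $[0,1]^d$ within distance $\rho_0$ of the first covariate value. Since $I-\Pi$ annihilates constants, the window contributes at most
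$$\sum_j[g\{X_i(t_j)\}-\bar g]^2$$
to $|Bg(X_i)|_2^2$, the sum being over that window.

Let $Q$ be the cube containing $X_i(t_j)$. For fixed $y$, the function $g(\cdot)-g(y)$ is a polynomial of bounded degree on $Q$. Its squared supremum on $Q$ is therefore at most a constant times its mean square on $Q$. Put $\rho=\min(1,3\rho_0)$. Since $h\le r\le\rho_0$, Jensen's inequality gives
$$
[g\{X_i(t_j)\}-\bar g]^2\lesssim h^{-d}\rho^{-d}\int_Q\int_{y\in[0,1]^d,\ |y-x|\le\rho}\{g(x)-g(y)\}^2\,dy\,dx .
$$
Sum over all visits. Using $Mh^{-d}\lesssim\Lambda m\Gamma$, Lemma 1 and (5.4), we obtain
$$
|Bg(X_i)|_2^2\,1_{A_i}\lesssim\Lambda Mh^{-d}\mathcal E_\rho(g)\lesssim\Lambda^3m\Gamma\,\mathcal E_r(g)\lesssim N\Lambda^{-2}\mathcal E_r(g).\tag{5.5}
$$

*Step 3: concentration.* For every path and every $g\in\mathcal S_K^0$, Lemma 1 gives
$$
|Bg(X_i)|_2^2\le m\|g\|_\infty^2\lesssim mK^d\|g\|^2\lesssim mK^dr^{-2}\mathcal E_r(g)\le mN^2\mathcal E_r(g).
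$$
As $\mathbb P(A_i^c)\le3N^{-3}$, Lemma 3 implies that, for large $N$,
$$\mathbb E\{|Bg(X_i)|_2^2\,1_{A_i}\}\gtrsim m\,\mathcal E_r(g).$$
Represent the forms $|Bg(X_i)|_2^21_{A_i}$ by matrices, in a basis of $\mathcal S_K^0$ that is orthonormal for $\mathcal E_r$. Then (5.2) applies with $\mu\gtrsim N$ and $D\lesssim N$. By (5.5) we may take $R\lesssim N\Lambda^{-2}$. The failure probability is at most $CNe^{-c\Lambda^2}$, which is below $N^{-1}$ for large $N$. $\square$

*Proof of Theorem 3.1.* By Taylor's theorem and the bound for polynomials used in Step 2,
$$\|f-P_{K'}f\|_\infty\lesssim K'^{-s}\qquad\text{for every }K'.$$
Write $f_0=g^*+\epsilon$ with $g^*=P_Kf_0\in\mathcal S_K^0$. Then $\|\epsilon\|_\infty^2\lesssim K^{-2s}\le N^{-1}$.

Condition on the covariates, and suppose that $\Omega$ occurs. The fit (2.1) is then unique and linear in the responses. Since $B$ annihilates constants,
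$$\tilde g=g^*+g_1+g_2,$$
where $g_1$ is the fit to the vectors $\epsilon(X_i)$, and $g_2$ is the fit to the noise vectors $\eta_i=(Z_i(t_j)+U_{ij})_{j\le m}$.

A least squares fit is an orthogonal projection, so
$$\sum_i|Bg_1(X_i)|_2^2\le N\|\epsilon\|_\infty^2\lesssim1 .$$
By (5.3), Lemma 1 and (5.1),
$$\|g_1\|^2\lesssim(Nr^2)^{-1}\asymp(nm^a)^{-1}.\tag{5.6}$$

To treat $g_2$, fix $b\in L^2$ and define $\gamma\in\mathcal S_K^0$ by
$$\sum_i\{B\gamma(X_i)\}^\top Bg(X_i)=\langle g,b\rangle\qquad\text{for all }g\in\mathcal S_K^0 .$$
The normal equations give $\langle g_2,b\rangle=\sum_i\{B\gamma(X_i)\}^\top\eta_i$. By Lemma 2, the conditional second moment of this sum is at most a constant times
$$\sum_i|B\gamma(X_i)|_2^2=\langle\gamma,b\rangle .$$
By (5.3), $\langle\gamma,b\rangle\gtrsim N\mathcal E_r(\gamma)$. By Lemma 1 and the Cauchy–Schwarz inequality,
$$
\langle\gamma,b\rangle^2\lesssim\mathcal E_r(\gamma)\sum_{k\ne0}(1+r^{-2}|k|^{-2})\langle b,e_k\rangle^2 .
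$$
It follows that
$$
\mathbb E(\langle g_2,b\rangle^2\mid X_1,\dots,X_n)\lesssim N^{-1}\sum_{k\ne0}(1+r^{-2}|k|^{-2})\langle b,e_k\rangle^2 .
$$
Now sum over an orthonormal basis $b$ of $\mathcal S_J$. We have $\|P_Je_k\|\le1$ and $\sum_k\|P_Je_k\|^2=\dim\mathcal S_J\lesssim J^d$. Splitting the sum over $k$ at $|k|=J$ gives
$$
\mathbb E(\|P_Jg_2\|^2\mid X_1,\dots,X_n)\lesssim\frac{J^d}N+\frac1{Nr^2}\Big(\sum_{0<|k|\le J}|k|^{-2}+J^{d-2}\Big)\lesssim\frac{J^d}{N}+\frac{\kappa_d(J)}{nm^a},\tag{5.7}
$$
where $\kappa_1(J)=1$, $\kappa_2(J)=\log(1+J)$ and $\kappa_d(J)=J^{d-2}$ for $d\ge3$.

We can write
$$P_J\tilde g-f_0=(P_Jf_0-f_0)+P_J(g_1+g_2-\epsilon).$$
Since $\|f_0\|\le L$, projecting onto the ball does not increase the error. On $\Omega^c$ it keeps the squared error below $4L^2$. Thus (5.6), (5.7) and Lemma 4 yield
$$
\mathbb E\|\hat f_0-f_0\|^2\lesssim J^{-2s}+\frac{J^d}N+\frac{\kappa_d(J)}{nm^a}+\frac1N .
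$$
For $J=\lceil J_0\rceil$, each term is at most a constant times $\delta_{nm}$. This proves the first assertion.

For the second, the first assertion applies to half of the sample. The difference $\hat c-\int f$ is the average over the other half of
$$(f_0-\hat f_0)\{X_i(t_1)\}+Z_i(t_1)+U_{i1}.$$
These subjects are independent of $\hat f_0$, and the density of $X(t_1)$ is bounded. Hence
$$\mathbb E\Big(\hat c-\textstyle\int f\Big)^2\lesssim\mathbb E\|\hat f_0-f_0\|^2+n^{-1},$$
which completes the proof. $\square$

### 5.2. Proofs of Theorems 3.2 and 3.4

Let $R=\{R_\nu(t_j-t_k)\}_{j,k\le m}$ and $V=R+\sigma^2I$. For a function $z$ on $\mathbb R$ with Fourier transform $\hat z$, put
$$\|z\|_\nu^2=\int|\hat z(\tau)|^2(1+\tau^2)^{\nu+1/2}\,d\tau .$$
Fourier inversion and the Cauchy–Schwarz inequality give, for every $w\in\mathbb R^m$,
$$
\Big\{\sum_jw_jz(t_j)\Big\}^2\lesssim\|z\|_\nu^2\;w^\top Rw .\tag{5.8}
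$$
For $y\in\mathbb R^m$, write $y_j=\{y_j-z(t_j)\}+z(t_j)$ in $w^\top y$ and take $w=V^{-1}y$. Then (5.8) implies
$$
y^\top V^{-1}y\lesssim\sum_j\{y_j-z(t_j)\}^2+\|z\|_\nu^2 .\tag{5.9}
$$
Choosing $z$ smooth, compactly supported and equal to $1$ on $[0,1]$, we obtain in particular
$$
w^\top Rw\gtrsim\Big(\sum_jw_j\Big)^2\qquad\text{and}\qquad\mathbf 1^\top V^{-1}\mathbf 1\lesssim1 .\tag{5.10}
$$
Define $\mathcal I(g)=\mathbb E\{g(X)^\top V^{-1}g(X)\}$, the information that one subject carries in the direction $g$.

**Lemma 5.** *Assume (C1) and $\nu>\max(0,H-1/2)$. Let $g_1,\dots,g_D$ satisfy*
$$\sum_\lambda g_\lambda(x)^2\le A\qquad\text{and}\qquad\sum_\lambda\{g_\lambda(x)-g_\lambda(x')\}^2\le A|x-x'|^2$$
*for all $x,x'$. Then $\sum_\lambda\mathcal I(g_\lambda)\lesssim Am^a$.*

*Proof.* Let $y(t)=(g_\lambda\{X(t)\})_\lambda$ for $t\in[0,1]$. Extend $y$ to $\mathbb R$ by its endpoint values, and multiply it by a Lipschitz cutoff that equals $1$ on $[0,1]$ and vanishes outside $[-1,2]$. By (C1), the extension satisfies
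$$\mathbb E|y(t)|_2^2\le A,\qquad \mathbb E|y(t)-y(t')|_2^2\lesssim A|t-t'|^{2H}.$$

Put $u=m^{-1/(2\nu+1)}$. Let $z$ be the convolution of $y$ with $u^{-1}\chi(\cdot/u)$, where $\chi$ is a smooth density supported on $[-1,1]$. Then
$$\sum_j\mathbb E|y(t_j)-z(t_j)|_2^2\lesssim Amu^{2H}=Am^a .$$

For $T\ge1$, Parseval's identity applied to $y(\cdot+1/T)-y(\cdot)$ gives
$$\mathbb E\int_{T\le|\tau|\le2T}|\hat y(\tau)|_2^2\,d\tau\lesssim AT^{-2H}.$$
Also, $|\hat\chi(\tau)|^2\lesssim\min(1,|\tau|^{-2\nu-1})$. Summing over $T=1,2,4,\dots$ and using $2\nu+1>2H$, we get
$$
\sum_\lambda\mathbb E\|z_\lambda\|_\nu^2\lesssim A+A\sum_TT^{2\nu+1-2H}\min\{1,(uT)^{-2\nu-1}\}\lesssim Au^{2H-2\nu-1}=Am^a .
$$
Apply (5.9) to each coordinate and add. $\square$

*Proof of Theorem 3.2.* We use Assouad's method [Tsybakov (2009)] on several scales at once.

Let $\psi$ be a compactly supported tensor-product wavelet with $\lceil s\rceil+1$ continuous derivatives [Daubechies (1992)]. The functions $\psi_{lk}(x)=2^{ld/2}\psi(2^lx-k)$ are orthonormal and have integral zero. For $l$ at least some constant $l_0$, the set $I_l$ of indices $k$ for which $\psi_{lk}$ is supported in $[0,1]^d$ has size of exact order $2^{ld}$.

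At each level the supports have bounded overlap. Therefore
$$
\sum_k\psi_{lk}(x)^2\lesssim2^{ld},\qquad\sum_k\{\psi_{lk}(x)-\psi_{lk}(x')\}^2\lesssim2^{ld}4^l|x-x'|^2 .
$$
The bound $V^{-1}\le\sigma^{-2}I$ and Lemma 5 then give
$$
\frac1{|I_l|}\sum_{k\in I_l}\mathcal I(\psi_{lk})\lesssim\mathcal I_l:=\min(m,4^lm^a).\tag{5.11}
$$

Put
$$
\beta_l=\frac{2^{l(2s+d)}}{n\mathcal I_l}=\max\Big\{\frac{2^{l(2s+d)}}N,\ \frac{2^{l(2s+d-2)}}{nm^a}\Big\}.
$$
Because $2s+d>2$, the ratios $\beta_{l+1}/\beta_l$ lie between two constants greater than $1$. Let $l_1$ be the largest $l$ with $\beta_l\le1$. Then $2^{l_1}\asymp J_0$ and $\beta_{l_1}\asymp1$. For large $n$ we also have $l_1\ge2l_0$.

For signs $\omega_{lk}\in\{-1,1\}$ and a small constant $\varepsilon>0$, define
$$
f_\omega=\sum_{l=l_0}^{l_1}\theta_l\sum_{k\in I_l}\omega_{lk}\psi_{lk},\qquad\theta_l^2=\frac{\varepsilon}{n\mathcal I_l}.
$$
Each $f_\omega$ has integral zero. Its Hölder norm is at most a constant times
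$$\sum_l\theta_l2^{l(s+d/2)}=\sum_l(\varepsilon\beta_l)^{1/2}\lesssim\varepsilon^{1/2}.$$
Hence $f_\omega\in\mathcal H(s,L)$ if $\varepsilon$ is small enough.

Given the covariates, the response vectors are Gaussian with covariance $V$. Changing the single sign $\omega_{lk}$ therefore changes the law of the data by a Kullback–Leibler divergence of $2n\theta_l^2\mathcal I(\psi_{lk})$. By Pinsker's inequality, the total variation distance is at most
$$\Delta_{lk}=\theta_l\{n\mathcal I(\psi_{lk})\}^{1/2}.$$
By (5.11) and Jensen's inequality, the average of $\Delta_{lk}$ over $I_l$ is at most $1/2$ if $\varepsilon$ is small enough.

Now let the signs be independent and uniform. Conditionally on the other signs, any estimator of $\theta_l\omega_{lk}$ has mean squared error at least $\theta_l^2(1-\Delta_{lk})$. Bessel's inequality shows that every estimator $T$ satisfies
$$
\max_\omega\mathbb E\|T-f_\omega\|^2\gtrsim\sum_{l=l_0}^{l_1}\frac{2^{ld}}{n\mathcal I_l}\ge\sum_{l=l_0}^{l_1}\frac{2^{l(d-2)}}{nm^a}.\tag{5.12}
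$$
The term $l=l_1$ of the first sum equals $2^{-2sl_1}\beta_{l_1}$, which is of exact order
$$J_0^{-2s}=\max\{N^{-2s/(2s+d)},(nm^a)^{-2s/(2s+d-2)}\}.$$
This proves the bound $\delta_{nm}$ for $d\ge3$, and it supplies the first term of $\delta_{nm}$ for $d\le2$. The second sum in (5.12) supplies the other term. For $d=1$ it is at least of order $(nm^a)^{-1}$. For $d=2$ it is at least of order $(nm^a)^{-1}\log J_0$, and $\log J_0\gtrsim\log(nm^a)$.

Since $f_\omega$ equals its own shape, this bound applies to both risks. To obtain the additional term $n^{-1}$ for $f$, apply the same two-point argument to the constant functions $\pm\varepsilon n^{-1/2}$. Here $\mathcal I(1)\lesssim1$ by (5.10). $\square$

*Proof of Theorem 3.4.* Let $b\in\mathcal S_J$. Conditioning on the covariates and using the first inequality in (5.10) gives
$$
\operatorname{var}\langle\bar f_J,b\rangle\gtrsim n^{-1}\,\mathbb E\Big[m^{-1}\sum_jb\{X(t_j)\}\Big]^2 .\tag{5.13}
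$$
Part (b) follows by taking $b(x)=\sqrt{12}\,(x_1-1/2)$, which has unit norm and integral zero.

For part (a), let $\pi_Q$ be the fraction of the visits of one subject that fall in the cube $Q$ of side $1/J$. Summing (5.13) over the orthonormal functions $J^{d/2}1_Q$ shows that the integrated variance is at least a constant times
$$n^{-1}J^d\,\mathbb E\sum_Q\pi_Q^2 .$$
Two points within distance $1/J$ lie in equal or adjacent cubes. Hence
$$
3^d\sum_Q\pi_Q^2\ge m^{-2}\,\#\{(j,k):|X(t_j)-X(t_k)|\le1/J\}.
$$
By (C1), there is a constant $c>0$ such that every pair with $|t_j-t_k|\le cJ^{-1/H}$ is counted with probability at least $1/2$. These pairs, including those with $j=k$, make up a fraction at least of order $J^{-1/H}$ of all pairs. The integrated variance is therefore at least of order $J^{d-1/H}/n$.

For the bias, note that $\mathbb E\bar f_J=P_Jf$. Choose a nonzero smooth function supported inside the unit cube and orthogonal to all polynomials of degree at most $\lceil s\rceil$. Place a rescaled copy of it, with amplitude $\varepsilon J^{-s}$, in each cube of side $1/J$. For small $\varepsilon$ this defines $f\in\mathcal H(s,L)$ with $P_Jf=0$ and $\|f\|^2\asymp J^{-2s}$.

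The maximal risk is thus at least of order $J^{-2s}+J^{d-1/H}/n$. Minimizing over $J$ proves part (a). $\square$
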